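\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Failure of the doubling property]{Failure of the doubling property for biLipschitz homogeneous geodesic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne proved that a locally biLipschitz homogeneous geodesic surface is locally doubling and has finite Hausdorff dimension. We show that both conclusions fail in every dimension $n\ge6$. The $n$-torus and $\R^n$ carry geodesic distances that are uniformly biLipschitz homogeneous and locally linearly contractible, and for which every ball has infinite Hausdorff dimension.
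\end{abstract}

\maketitle

\section{Introduction}

Berestovski\u\i\ showed that a geodesic distance on a manifold with a transitive isometry group is a homogeneous sub-Finsler distance \cite{Be}. Such a space is locally doubling and has finite Hausdorff dimension. Le Donne asked how much of this survives when isometries are replaced by biLipschitz maps, a problem that he regards as a biLipschitz counterpart of Hilbert's fifth problem \cite{LD2}.

He obtained two positive results. If the biLipschitz maps belong to a Lie group acting smoothly, the distance is locally biLipschitz equivalent to a sub-Riemannian one \cite{LD2}. With no regularity assumption, a locally biLipschitz homogeneous geodesic \emph{surface} is locally doubling and locally linearly contractible, and its Hausdorff dimension is finite \cite{LD1}. Freeman and Le Donne later proved Ahlfors regularity for uniformly biLipschitz homogeneous spaces that admit a quasi-inversion \cite{FL}.

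The proof for surfaces uses the fact that loops separate the plane. It leaves open whether homogeneity forces the doubling property on a geodesic manifold of higher dimension. Without the geodesic assumption it does not, as translation invariant distances on the circle show, and Hohti proved that every homogeneous compactum has some biLipschitz homogeneous distance \cite{H2}. In infinite dimension there are the Hilbert cubes of V\"ais\"al\"a and Hohti \cite{V,H1}. Recently Eriksson-Bique and Le Donne found non-smooth geodesic distances of arbitrarily large dimension on $\R^3$ \cite{EL}, but these are doubling.

We show that in dimension at least six the answer is negative. The entropy of a biLipschitz homogeneous geodesic manifold can grow at any rate, even when the local topology is under linear control.

\subsection{Definitions, results, and strategies}
A metric space is \emph{$\Lambda$-homogeneous} if any point can be sent to any other by a $\Lambda$-biLipschitz homeomorphism of the space. This is stronger than the local homogeneity assumed in \cite{LD1}. It is \emph{doubling} if every ball is covered by a bounded number of balls of half the radius. It is \emph{locally linearly contractible} if every small ball contracts to a point in the concentric ball whose radius is larger by a fixed factor.

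\begin{theorem}\label{main}
For each $n\ge6$ there is $\Lambda=\Lambda(n)$ with the following property. For every sequence $(N_j)_{j\ge1}$ of positive integers there is a geodesic distance $d$ on the torus $\R^n/\Z^n$, inducing the usual topology, such that
\begin{enumerate}
\item the space is $\Lambda$-homogeneous,
\item the space is locally linearly contractible, and
\item every ball of radius $100^{-j}$ contains $N_j$ points at mutual distance at least $100^{-j}/\Lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For $n\ge6$, the $n$-torus and $\R^n$ carry uniformly biLipschitz homogeneous, locally linearly contractible geodesic distances for which no non-empty open set is doubling or has finite Hausdorff dimension.
\end{corollary}

Our method does not decide the dimensions $3$, $4$ and $5$.

Here is the idea of the proof. One can make a homeomorphism $f$ more nearly $L$-Lipschitz by replacing $d$ with $\max(d,f^*d/L)$, but this destroys geodesics. To keep them, we let $f$ depend on parameters. We require that, by varying the parameters along any path of speed $1$, its image can be given speed about $L$. A finite collection of such families is called a \emph{system}. We improve a system in three steps.
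\begin{description}
\item[Oscillation] The parameters are replaced by rapidly oscillating functions of the point. Any path or homotopy in the space of parameters can then be followed in the manifold itself.
\item[Correction] The oscillations of one map create errors for the others. These errors enter with the weight $1/L$, and we correct them with new parameters.
\item[Branching] Each map is replaced by many nearby maps, obtained by pushing along thin boxes. This makes the family transitive in the limit.
\end{description}
No estimate depends on the number of parameters. We are thus free to add parameters that do nothing except increase the entropy.

The oscillating functions are explicit instances of the $UV^1$ maps of Bestvina, Walsh and Ferry; see \cite[Section 4]{BFMW}. The use of such maps to put prescribed geodesic geometry on a manifold is due to Ferry and Okun \cite{FO}. Our task is to do this compatibly with a transitive family of maps.

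\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries}

Throughout, $n\ge6$, $M=\R^n/\Z^n$, and $O\in M$ is a base point. All norms are maximum norms. A \emph{model} is the product of $M$ with a product of compact intervals. When a model has several biLipschitz equivalent product structures we fix one, in order to speak of distances and of straight segments between nearby points.

Paths are defined on $[0,1]$ unless we say otherwise. We write $c\cdot c'$ for a concatenation and $c^{-1}$ for the reversed path. If $P$ is a vector valued map, a path $c$ has \emph{$P$-speed at most $\lambda$} when $P\circ c$ is $\lambda$-Lipschitz.

\subsection{Slides and boxes}
A \emph{slide} is a family $G\circ\phi_s\circ G^{-1}$. Here $G$ is a biLipschitz homeomorphism of $M$, called the chart, $\phi_s$ is the flow of a Lipschitz vector field parallel to $\partial_1$, and $s$ ranges in a compact interval containing $0$. By rescaling the field we can make the interval as short as we like. If $\Psi$ is a Lipschitz function of $x_2,\dots,x_n$, then
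\begin{equation}\label{twist}
x\mapsto\phi_{\Psi(x)}(x)\quad\text{is a biLipschitz homeomorphism,}
\end{equation}
with inverse $x\mapsto\phi_{-\Psi(x)}(x)$. An \emph{adjustable map} $F_s$, $s\in I$, is a finite composition of fixed biLipschitz homeomorphisms and of slides with independent parameters.

A \emph{box} $B$ is given by a PL homeomorphism $G$ of $M$, its chart, a length $\ell\in[0,1/2]$ and a small width $\omega$. We write $(\tau,\eta)\in\R\times\R^{n-1}$ for the coordinates in the chart, and put
$$B(k)=G\big([-k\omega,\ell+k\omega]\times[-k\omega,k\omega]^{n-1}\big).$$
The \emph{core} is $B(0)$ and the \emph{front end} is $G(\ell,0)$.

A map from a compact polyhedron of dimension at most $2$ into $M$ can be \emph{pushed off} $B(k)$. Make $\eta$ non-zero near $B(k)$ by general position, and then increase $|\eta|$ radially, with a cut-off in $\tau$. Only points of $B(k+1)$ move, and they stay in $B(k+1)$. Only their coordinate $\eta$ changes, by at most $(k+1)\omega$. Lipschitz paths can be kept Lipschitz.

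Besides general position \cite{RS}, we use one classical result.

\begin{theorem}[Unknotting, see {\cite[Section 4.1]{DV}}]\label{unknot}
Homotopic PL embeddings of a compact $k$-dimensional polyhedron in a closed PL manifold of dimension at least $2k+2$ are PL ambient isotopic.
\end{theorem}

In particular every PL embedding $[0,1/2]\to M$ is the core of a box, with $\tau$ as its parameter.

\begin{lemma}\label{ribbon}
Let $\Sigma$ be a finite graph and $H:\Sigma\times[0,1]\to M$ a PL embedding. There is a slide $\Phi_s$, $s\in[0,1]$, supported in an arbitrarily small neighborhood $U$ of the image, with $\Phi_sH(\gamma,0)=H(\gamma,s)$. There is also a continuous map $\rho:U\to\Sigma\times[0,1]$, with $H\circ\rho$ arbitrarily close to the identity, that takes each orbit to a path of speed at most $1$ in a segment $\{\gamma\}\times[0,1]$.
\end{lemma}

\begin{proof}
By general position and Theorem \ref{unknot} we may assume that $H(\gamma,\theta)=(b(\gamma)+\theta/2,\,p(\gamma))$, where $p$ embeds $\Sigma$ in $\R^{n-1}/\Z^{n-1}$. Retract a neighborhood of $p(\Sigma)$ onto $p(\Sigma)$. If $y$ retracts to $p(\gamma)$, let $\rho$ send $(b(\gamma)+\theta/2,y)$ to $(\gamma,\theta)$, with $\theta$ truncated to $[0,1]$. Take the flow of $\frac12\partial_1$ multiplied by a cut-off that equals $1$ on the image of $H$.
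\end{proof}

\subsection{Existence of oscillating functions}
Let $\Gamma$ be a closed subset of a model $W$. We say that $\Gamma$ is \emph{$\delta$-full} if the following holds for every compact polyhedral pair $(K,K_0)$ of dimension at most $2$: every map $(K,K_0)\to(W,\Gamma)$ is $\delta$-close to a map into $\Gamma$ that agrees with it on $K_0$.

\begin{lemma}\label{osc}
For an integer $N\ge1$ and $c\in\R^n$, let $\Psi(x)$ be the median of the five numbers $t_i=2\dist(Nx_i+c_i,\Z)$, $2\le i\le6$. Then the graph of $\Psi$ is $(1/N)$-full in $M\times[0,1]$. The same holds after taking the product with a cube.
\end{lemma}

\begin{proof}
Let $(g,u):K\to M\times[0,1]$ satisfy $u=\Psi\circ g$ on $K_0$. We change only $g$. The set $\{\Psi=0\}\cup\{\Psi=1\}$ is a polyhedron of codimension $3$. Perturb $g$ on $K\setminus K_0$, by less than $1/(2N)$ and by amounts tending to $0$ at $K_0$, so that it misses this set there.

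At a point of $K\setminus K_0$ put $m=\Psi\circ g\in(0,1)$. Apply to every $t_i$ the map of $[0,1]$ that fixes $0$ and $1$, sends $m$ to $u$, and is affine on $[0,m]$ and on $[m,1]$. This moves each $x_i$ continuously within its half period, by at most $|u-m|/(2N)$. That quantity tends to $0$ at $K_0$. The new median is $u$.
\end{proof}

By the choice of $c$, the value of $\Psi$ at one point can be prescribed.

\subsection{Labels}\label{labels}
Let $1/\sigma$ be a large integer. The \emph{cubes of mesh $\sigma$} are the boxes with $\ell=0$ and $\omega=4\sigma$ whose chart is the translation by a point of $\sigma\Z^n$. Let $(B_\alpha)_{\alpha\in\A}$ be a finite family of boxes that includes these cubes. Let $\varphi_\alpha$ equal $1$ on $B_\alpha(1/2)$, vanish outside $B_\alpha(1)$, and be affine in the chart distance to the core in between.

A \emph{label} is a vector $a\in[0,1]^{\A}$. Put
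\begin{equation}\label{defh}
m=\max_\alpha a_\alpha\varphi_\alpha(x),\qquad h_\alpha(x,a)=2\varphi_\alpha(x)\min(1,\,a_\alpha+1-m).
\end{equation}
Each $h_\alpha$ is $4$-Lipschitz in $a$, is non-decreasing in $a_\alpha$, and equals $2\varphi_\alpha$ when $a_\alpha=1$. Moreover $\max_\alpha h_\alpha\ge\max(2m,2-2m)\ge1$.

A label is \emph{valid} at $x$ if $\max a_\alpha=1$, and $x$ is interior to $B_\alpha(1/2)$ whenever $a_\alpha>0$. In that case $h_\alpha=2a_\alpha$ for all $\alpha$. The \emph{flat label} $a^\flat(x)$ vanishes for the boxes that are not cubes. For the cube centered at $q$ it is $2-2|x-q|/\sigma$, truncated to $[0,1]$. It is $(2/\sigma)$-Lipschitz in $x$, and it is valid at every point within $\sigma$ of $x$.

\section{Systems}

We write $C$ for constants that depend only on $n$. We fix $L\ge10^4$, large compared with all of them. Scales satisfy $R\le L^{-3}$.

\subsection{Definition and first example}
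For a finite set $\A$, consider the graph made of two vertices $T,S$ and, for each $\alpha\in\A$, a path
$$T\longrightarrow\alpha_1\longrightarrow\alpha_2\longrightarrow S.$$
Its edges are the \emph{first}, \emph{middle} and \emph{last} edge of $\alpha$. Given $\lambda\in[1,2]$, put $L_e=\lambda L^3$ for middle edges and $L_e=\lambda L$ for the others.

Suppose that each vertex $v$ has a model $X_v=M\times J_v$ and a biLipschitz embedding $P_v$ of $X_v$ in some $\R^k$. Write $x_v$ for the $M$-component of $\xi_v\in X_v$. Suppose also that each edge $e$, from $u$ to $v$, has an adjustable map $F_s$, $s\in I_e$. Put
$$X_e=\{(\xi_u,s,\xi_v):x_v=F_s(x_u)\}.$$
In the same way, the compatible tuples over any subtree form a model, in which any $x_v$ can serve as the $M$-coordinate.

Let $Z_v$ be the model of the star of $v$. Let $W_e$ be the model of the union of the stars of the two ends of $e$. This union is a tree because every cycle has length at least $6$, which is the reason for using three edges. For the middle edge of $\alpha$ we also write $W_\alpha$; it is the model of the whole path. On $Z_v$ define
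$$\tQ_v=\Big(P_v,\ \big((P_u,s_e)/L_e\big)_{e=uv}\Big).$$
If $u,v$ are the ends of $e$, then $(\tQ_u,\tQ_v)$ is a biLipschitz embedding of $W_e$.

\begin{definition}
These data form a \emph{system at scale $R$} if the following hold. In (S1) and (S2), $e$ is any edge and $u,v$ are its ends in either order.
\begin{enumerate}
\item[(S1)] There is a homotopy of $X_e$, the \emph{return over $u$}, that starts at the identity, does not change $\xi_u$, and ends at a map depending only on $\xi_u$. Its tracks have $(P_v,s)$-speed at most $L^2R$.
\item[(S2)] Every path in $X_u$ of $P_u$-speed at most $1$ lifts to a path in $X_e$ of $(P_v,s)$-speed at most $L_e$.
\item[(S3)] For each $\alpha$ there are a point $q_\alpha\in M$, a function $h_\alpha\ge0$ on $X_T$ such that $Rh_\alpha$ is a coordinate of $P_T$, and a compact set $\Omega_\alpha\subset W_\alpha$ containing $\{h_\alpha>0\}$, such that:
\begin{enumerate}
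\item[(a)] $\max_\alpha h_\alpha\ge1$, and $J_T$ has distinct coordinates $a_\alpha$ such that $h_\alpha\ge1$ whenever $x_T=q_\alpha$ and $a_\alpha=1$;
\item[(b)] for some values of the parameters, the composition of the three adjustable maps of $\alpha$ sends $q_\alpha$ to $O$;
\item[(c)] on $\Omega_\alpha$ the vector $(P_{\alpha_2},s)$, where $s$ is the parameter of the middle edge, is within $R^2$ of a constant $c_\alpha$;
\item[(d)] $\Omega_\alpha$ contracts in itself to a point along paths $k_w$, $w\in\Omega_\alpha$, whose $\tQ_{\alpha_1}$- and $\tQ_{\alpha_2}$-speeds are at most $100LR$ and on which $h_\alpha$ is non-decreasing.
\end{enumerate}
\end{enumerate}
\end{definition}

We write $\dist$ for the distance on $X_v$ given by the infimum of $P_v$-lengths of paths. By (S1), the fibers $\{x\}\times J_v$ have diameter at most $2L^2R$.

\begin{lemma}\label{first}
There is a system at scale $R=L^{-3}$ with $\lambda=1$ and with $X_T$ of diameter at most $CR$.
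\end{lemma}

\begin{proof}
Let $\A$ index the cubes of mesh $1/100$, with centers $q_\alpha$. Let $J_T$ be the cube of labels and let the other $J_v$ be points. Let $\iota(x)=\frac12(\cos2\pi x_i,\sin2\pi x_i)_i$. With $h$ as in \eqref{defh}, put
$$P_T=R(\iota,h,a),\qquad P_{\alpha_1}=R\iota,\qquad P_{\alpha_2}=P_S=R^2\iota.$$
The three maps of $\alpha$ have no parameters. They are the identity, the identity, and the translation from $q_\alpha$ to $O$.

For (S1), move $a$ linearly to $a^\flat$. For (S2), use the label $a^\flat$. Let $\Omega_\alpha=\{x_T\in B_\alpha(1)\}$. To contract it, raise $a_\alpha$ to $1$, move the other coordinates of $a$ to those of $a^\flat(x_T)$, and keep this form of the label while $x_T$ moves straight to $q_\alpha$.
\end{proof}

\subsection{Existence of strips}
Fix a system. Let $\chi$ equal $1$ on $[0,0.5]$, vanish on $[0.6,\infty)$, and be affine in between. Put $Q_v=\tQ_v$, except that at $v=\alpha_1$ the entry of the middle edge is replaced by
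$$\chi(h_\alpha)\,\big((P_{\alpha_2},s)-c_\alpha\big)/L_e.$$
Along a path of $Q_{\alpha_1}$-speed at most $1$, the function $h_\alpha$ has speed at most $2L/R$. By (S3c), the $Q_v$-speed of a path is at most $1+R$ times its $\tQ_v$-speed.

Let $e$ have ends $u,v$, in either order. A \emph{track} is a path in $W_e$ whose $\tQ_u$- and $\tQ_v$-speeds are at most $10^4LR$. The set of tracks is compact in the uniform topology. The tracks constructed below have speed well under this bound, so a very short segment can be prefixed to them.

A \emph{strip} over $[t_0,t_1]$ is a continuous family of tracks $K(r,\cdot)$, $r\in[0,1]$, with a non-decreasing PL surjection $t:[0,1]\to[t_0,t_1]$. Its \emph{sides} are $K(\cdot,0)$ and $K(\cdot,1)$. It \emph{starts at} a path $w$ if $K(r,0)=w(t(r))$, and it \emph{ends at} $w'$ if $K(r,1)=w'(t(r))$. Since $t$ may pause, we can insert a homotopy of tracks at a fixed time. The strip is \emph{slow} if its final side is Lipschitz and
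$$|Q_vK(r,1)-Q_vK(r',1)|\le(1+6LR)L_e\,|t(r)-t(r')|.$$

\begin{lemma}\label{plain}
Let $w:[t_0,t_1]\to W_e$ be continuous, with $t_1-t_0\le1$ and $\tQ_u$-speed at most $1$. Then there is a strip from $w$ to a path $w'$ whose $\tQ_u$- and $\tQ_v$-speeds are at most $(1+4LR)L_e$. Its first and last tracks have constant $Z_u$-component.
\end{lemma}

\begin{proof}
Two points of $W_e$ with the same $Z_u$-component are joined by a \emph{canonical track}. To obtain it, apply to the first point the returns over $v$ of all the other edges at $v$ simultaneously, and then run the returns of the second point backwards. Its $\tQ_v$-speed is at most $2LR$, whatever the number of edges, and $\tQ_u$ is constant along it.

Cut $[t_0,t_1]$ into the least number of equal intervals of length at most $1/L_e$. The $P_v$-speed of $w$ is at most $L_e$. On each interval, keep the $Z_u$-component of $w$ and use (S2) to choose new components along the other edges at $v$. The resulting piece has $\tQ_v$-speed at most $L_e$.

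Join consecutive pieces by canonical tracks, each traversed in time $2LR/L_e$. Compress each piece, together with the track that follows it, to its original interval. This defines $w'$. If there is more than one interval, each has length at least $1/(2L_e)$, so speeds increase by a factor of at most $1+4LR$.

The track of the strip at time $t$ is the canonical track from $w(t)$ to the piece at time $t$, followed by the concatenated path up to $w'(t)$. This second part has length at most $2LR$. At a subdivision time, the left and right limits differ, up to parametrization, by a path traversed forth and back. We cancel it while $t$ pauses.
\end{proof}

\begin{lemma}\label{strips}
Let $w$ be a Lipschitz path in $W_e$ of $Q_u$-speed at most $1$.
\begin{enumerate}
\item If $e$ is a last edge, or if $e$ is oriented from $v$ to $u$, there is a slow strip from $w$ to a path $w'$ with the speed bounds of Lemma \ref{plain}.
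\item If $e$ is the first edge of $\alpha$ and $u=T$, there is a slow strip starting at $w$ whose tracks are constant wherever $h_\alpha\circ w>0.7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u$ is not of the form $\alpha_1$, this is Lemma \ref{plain}. If $u=\alpha_1$, first replace the component of $w$ along the middle edge by a lift from (S2). The new path has $\tQ_u$-speed at most $1$, and it is joined to $w$ by returns over $u$. Then apply Lemma \ref{plain}.

(2) Consider the finitely many components of $\{h_\alpha\circ w>0.6\}$ that meet $\{h_\alpha\circ w\ge0.7\}$. On them use constant tracks. There $\chi=0$, so the $Q_{\alpha_1}$-speed of $w$ is at most $L_e$. On the complementary intervals use Lemma \ref{plain}. At a junction the track has constant $Z_T$-component with $h_\alpha=0.6$, so $Q_{\alpha_1}$ is constant along it. Shorten it to a constant track while $t$ pauses.
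\end{proof}

\begin{lemma}\label{big}
Let $e$ be the middle edge of $\alpha$, let $u=\alpha_1$, and let $w_*\in W_\alpha$ satisfy $h_\alpha(w_*)\ge1$. Then $w_*$ has a neighborhood $U$ with the following property. Let $w$ be a continuous path in $W_\alpha$ that has $Q_u$-speed at most $1$ on every interval where $h_\alpha\circ w\le0.6$. Then there is a slow strip starting at $w$ whose track is the straight segment from $w(t)$ to $w_*$ whenever $w(t)\in U$.
\end{lemma}

\begin{proof}
Consider the finitely many components of $\{h_\alpha\circ w>0.2\}$ that meet $\{h_\alpha\circ w\ge0.5\}$. On the complementary intervals $\chi=1$, and we use Lemma \ref{plain}. The track $c$ that we get at a junction has $h_\alpha=0.2$, so it lies in $\Omega_\alpha$.

Inside a component, $h_\alpha\circ w$ stays below $0.5$ for a time $R/(10L)$ next to each junction. During this time let the final side $w'$ run between $c(1)$ and $w_*$ along $k_{c(1)}\cdot k_{w_*}^{-1}$. Its speed is at most $2000L^2\le L_e$. On the rest of the component put $w'=w_*$. Use the tracks $k_{w(t)}\cdot k_{w'(t)}^{-1}$.

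At a junction, deform $c$ to $k_{c(0)}\cdot k_{c(1)}^{-1}$ as follows. First append a growing piece of $k_{c(1)}$ and its reverse. Then use $c|_{[0,\theta]}\cdot k_{c(\theta)}\cdot k_{c(1)}^{-1}$, with $\theta$ decreasing from $1$ to $0$.

Finally, when $w(t)$ lies in a small neighborhood $U'$ of $w_*$, cut both $k_{w(t)}$ and $k_{w_*}$ at a time $\theta(w(t))$ and join the cut ends by a straight segment. Here $\theta$ is continuous, equals $1$ near $\partial U'$, and vanishes on a smaller neighborhood $U$. If $U'$ is small, these are tracks.
\end{proof}

\section{The refinement of a system}

This section proves the inductive step. Primes refer to the new system.

\begin{proposition}\label{refine}
Consider a system at scale $R$ with $\lambda'=(1+8LR)\lambda\le2$. Let $\kappa>0$ and $N\ge1$. There are a Lipschitz section $\xi:M\to X_T$ and a system at scale $R'=R/100$, with constant $\lambda'$, such that the following hold for $d(x,y)=\dist(\xi(x),\xi(y))$.
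\begin{enumerate}
\item $\xi(M)$ is $\kappa$-dense in $(X_T,\dist)$.
\item If $p,q\in X'_T$ lie over $x,y\in M$, then
$$d(x,y)-2\kappa\le\dist'(p,q)\le d(x,y)+CLR\,(1+d(x,y)).$$
\item The points $q_\beta$ of the new system are $R$-dense in $M$.
\item Each fiber of $X'_T$ contains $N$ points at mutual distance at least $R'$.
\end{enumerate}
\end{proposition}

In the proof, $Z_v$, $W_e$, $Q_v$ and tracks always belong to the given system, and $O(\cdot)$ hides constants that depend only on it. A speed is \emph{negligible} if it is at most $\min(\kappa,R'^2)/100$.

Choose $\eps$ so that straight segments of length $O(\eps)$ in the given models have negligible $Q$- and $\tQ$-speeds. On such segments $h_\alpha$ varies by less than $0.01$. Then choose $\eps_T$ and $\delta$ so that $O(\eps_T)\le\eps/2$ and $O(\delta)\le\eps_T/2$. Only finitely many such bounds occur. Put $\eps_v=\eps$ for $v\ne T$. We say \emph{near} for ``within $O(\delta)$''.

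\subsection{Replacing the parameters by oscillating functions}
List all coordinates of the cubes $J_v$ and all parameters of slides. We replace them, one at a time, by functions from Lemma \ref{osc}, rescaled to the appropriate interval. A coordinate of $J_v$ becomes a function of $x_v$. The parameter of a slide becomes a function of the point on which the slide acts, written in its chart. By \eqref{twist}, the slide then becomes a fixed biLipschitz homeomorphism.

After some replacements, the subset of $W_e$ that they define is the product of $M$ with the cube of the remaining coordinates. The position at any vertex, or at any intermediate stage of an adjustable map, can serve as its $M$-coordinate. Since $W_e$ is the model of a tree, the next coordinate occurs in it at most once. By Lemma \ref{osc} and uniform continuity, a large frequency makes the next subset as full as we like in the present one, for all $e$ at once.

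Adding the errors, we end with a $\delta$-full Lipschitz copy of $M$ in every $W_e$. These copies have the same projections to the $Z_v$, and they define the section $\xi$. Assertion (1) follows from fullness.

Each edge now carries a biLipschitz homeomorphism. Let $f_\alpha$ be the composition along $\alpha$. We prescribe the value of each oscillating function at one point so that $f_\alpha(q_\alpha)=O$, by (S3b), and so that $a_\alpha=1$ at $\xi(q_\alpha)$.

Identify the copies of $M$ at $T$, $\alpha_1$ and $\alpha_2$ by means of the first two homeomorphisms. We then write $\pi$ for all the resulting Lipschitz embeddings of $M$ in $Z_T$, $Z_{\alpha_1}$, $Z_{\alpha_2}$ and in the three models $W_e$ of $\alpha$. At $S$ we have an embedding $\pi_S:M\to Z_S$, and along the last edge of $\alpha$ the $Z_S$-component of $\pi$ is $\pi_S\circ f_\alpha$.

The point $w_*=\pi(q_\alpha)\in W_\alpha$ has $h_\alpha\ge1$. Let $U_\alpha$ be the neighborhood from Lemma \ref{big}, shrunk to diameter at most $\delta$.

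\subsection{Existence of adapted boxes}
A \emph{road} is a PL path $g$ in $M$ together with a Lipschitz path $\hat g$, in one of the models, that is near $\pi\circ g$.

Let $g$ be an embedded road that misses the points $q_\alpha$. Suppose that $\hat g$ lies in $Z_T$ and has $Q_T$-speed at most $6R'$. Choose $\alpha$ with $h_\alpha(\pi g(0))\ge1$. Then $h_\alpha>0.9$ along $\hat g$. Lift $\hat g$ to $Z_{\alpha_1}$, keeping its component on the first edge and taking the other coordinates from $\pi\circ g$. Since $\chi=0$ there, the lift has $Q_{\alpha_1}$-speed at most $12LR'$.

Continue this lift, after a tiny segment, along $k_{\pi g(1)}\cdot k_{w_*}^{-1}$. By (S3d) we still have $h_\alpha>0.9$. By fullness and general position, $g$ extends to an embedded PL arc ending at $q_\alpha$ whose image under $\pi$ is near the continued path. Make this arc the core of a box $B$ of length $1/2$, with $g$ on $[0,1/4]$. Let $\Gamma(\tau)\in Z_{\alpha_1}$ be the continued path. It has $Q_{\alpha_1}$-speed at most $CLR$.

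Choose a Lipschitz map $\zeta:M\to Z_{\alpha_1}$, near $\pi$, that equals $\Gamma(\tau)$ on a neighborhood of the core, with $\tau$ truncated to $[0,1/2]$. Then choose the width $\omega$ so small that:
\begin{itemize}
\item $\zeta=\Gamma(\tau)$ and $h_\alpha\circ\pi>0.8$ on $B(100)$;
\item paths of speed at most $100\omega$ in the chart have speed at most $\delta$ under $\zeta$ and under all the maps $\pi$;
\item $\pi$ maps the $100\omega$-neighborhood of the front end, in the chart, into $U_\alpha$.
\end{itemize}
We call such a box \emph{adapted to $\alpha$}.

The construction also applies with a point in place of $g$. Hence there are finitely many adapted boxes such that the interiors of the sets $B(1)$ cover $M$. Choose $\sigma\le R$, with $1/\sigma$ an integer, so that every cube of radius $100\sigma$ lies in one of these sets. We also require that paths of speed at most $1000\sigma$ have speed at most $\delta$ under all the maps $\pi$.

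Each cube of mesh $\sigma$ will be an index $\beta$ of the new system. Its \emph{inner box} $B'$ is the cube itself, and $q_\beta$ is its center. Its \emph{outer box} is an adapted box $B$ with $B'(20)\subset B(1)$. Its \emph{parent} is the index $\alpha$ to which $B$ is adapted. This gives assertion (3).

\subsection{Existence of roads}
\begin{lemma}\label{roads}
For each edge $e$ there is a finite set $\G$ of roads, with $\hat g$ a track in $W_e$, that has the following property. Let $K$ be a strip. Let $x(r),y(r)$ be continuous paths in $M$ whose images under $\pi$ are within $10\delta$ of the two sides of $K$. Then there are $0=r_0\le\dots\le r_m=1$ and $g_1,\dots,g_m\in\G$ such that
\begin{itemize}
\item consecutive $g_i$ are uniformly $\sigma/2$-close;
\item for $r\in[r_{i-1},r_i]$, the ends of $g_i$ are $\sigma/2$-close to $x(r)$ and $y(r)$, and $\hat g_i$ is near $K(r,\cdot)$.
\end{itemize}
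Given a cube $B'$ of mesh $\sigma$, the roads can be taken to avoid $B'(5)$, provided we consider only paths $x,y$ that avoid $B'(7)$.
\end{lemma}

\begin{proof}
Take a finite $\delta$-net in the set of tracks and a finite $\sigma/100$-net in $M$. Form a graph $\Sigma$ as follows. Its vertices are the triples $(k,x,y)$ from these nets with $\pi(x),\pi(y)$ within $20\delta$ of $k(0),k(1)$. Two vertices are adjacent if their tracks are $3\delta$-close and their corresponding points are $\sigma/10$-close. Every triple $(K,x,y)$ is followed by an edge path in $\Sigma$.

Map $\Sigma\times[0,1]$ to $W_e$ by interpolating the tracks linearly. Alter this map by $O(\delta)$ so that on $\Sigma\times\{0,1\}$ it is the image under $\pi$ of the segments joining the $x$'s and the $y$'s. By fullness it is near $\pi\circ H$ for a map $H:\Sigma\times[0,1]\to M$ that equals these segments on $\Sigma\times\{0,1\}$. If a cube is given, push $H$ off $B'(5)$. This does not move the ends that we use.

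Subdivide $\Sigma$ so finely that the paths of $H$ over adjacent vertices are $\sigma/4$-close. Let $\G$ consist of PL approximations of the paths over the vertices. Each is paired with the track at one end of its original edge.
\end{proof}

We call these the \emph{short roads}. We need two more kinds.

For each edge $e$, the paths in $W_e$ with the speed bounds of Lemma \ref{plain} form a compact set. Take a finite $\delta$-net $\{\hat g\}$ in it. By fullness, each $\hat g$ is within $2\delta$ of $\pi\circ g$ for some PL path $g$. These are the \emph{long roads}.

For $p,q\in\sigma\Z^n$, take a path in $X_T$ from $\xi(p)$ to $\xi(q)$ of length at most $d(p,q)+R$. Cut it into pieces of length at most $1$, lift them to $Z_T$ by (S2), and connect the lifts by returns. We obtain a path $\hat g$ from $\pi(p)$ to $\pi(q)$ of $Q_T$-length at most $d(p,q)+CLR(1+d(p,q))$. Fullness turns it into a \emph{connecting road}.

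Now collect the following roads:
\begin{itemize}
\item for each $\alpha$, two copies of the set of short and long roads of its first edge;
\item for each cube $\beta$, a further such set for its parent, in which the short roads avoid $B'(5)$ and the long roads have been pushed off $B'(7)$;
\item the connecting roads.
\end{itemize}
Perturb them very slightly so that they are embedded, pairwise disjoint, and miss the points $q_\alpha$.

Rescale the parameter $t$ of each of these roads linearly so that the $Z_T$-component of $\hat g$ has $Q_T$-speed at most $1$. For each interval $[2iR',2(i+1)R']$ that meets its domain, consider the trapezoid function that equals $1$ on this interval and decreases to $0$ with slope $1/(2R')$. The subarc of the road over the support of this function is called a \emph{needle}.

Each needle will also be an index $\beta$ of the new system, with $q_\beta$ its initial point. The previous subsection gives it a parent $\alpha$ and an outer box $B$ whose core begins with the needle. Its inner box $B'$ has the same chart and has the needle as core. We choose the width $\omega'$ of $B'$ so small that $B'(100)$ lies in $B(1)$ and meets no other road of the collection. We also require that paths of speed at most $100\omega'$ in the chart have speed at most $\sigma/2$ in $M$.

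Let $\A'$ be the set of all cubes and needles. Every $\beta\in\A'$ is assigned a set of short and long roads for its first edge. A cube gets its own set. A needle gets a copy, belonging to its parent, that does not contain its own road. For the middle and last edges, $\beta$ uses the roads of its parent, with the long roads of the middle edge pushed off $B(7)$.

\subsection{The new spaces}
Apply Section \ref{labels} to the inner boxes. Along each road of the collection, the trapezoid functions of its needles form a valid label. For $\beta$ with parent $\alpha$, write $Z_{\beta_i}=Z_{\alpha_i}$ and $Q_{\beta_i}=Q_{\alpha_i}$. For $v\ne T$ put
$$X'_v=\{(x,z)\in M\times Z_v:|z-\pi(x)|\le\eps_v\},\qquad P'_v=\big(Q_v(z),\ \mu_v\iota(x,z)\big).$$
At $S$ we use $\pi_S$ in place of $\pi$. Here $\iota$ is a fixed biLipschitz embedding in a Euclidean space, and the small weights $\mu_v>0$ will be chosen later. Parametrizing the range of each coordinate of $z$ affinely makes $X'_v$ a model.

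At $T$ we add a label $a\in[0,1]^{\A'}$ and a vector $b\in[0,R']^N$, and put
$$P'_T=\big(Q_T(z),\ R'(h_\beta)_\beta,\ R'a,\ b,\ \mu_T\iota(x,z)\big).$$
The coordinate $b$ gives assertion (4). Unless we say otherwise, $b=0$.

The \emph{reduced speed} of a path is its $P'_v$-speed with the $\mu_v$-term omitted. The \emph{canonical section} is $z=\pi(x)$, with $a=a^\flat(x)$ at $T$. Straight segments in a fiber have reduced speed at most $CR'$. A road of the collection, with its label and its rescaled parameter, has reduced speed at most $1$ in $X'_T$.

\subsection{Existence of a steering slide}
Fix $\beta\in\A'$ and one of its edges. Let $e$ be the corresponding edge of its parent. The \emph{obstacle} $B_*$ is the inner box for the first edge and the outer box for the middle edge. For the last edge there is no obstacle, and conditions involving $B_*$ are void. On the last edge, points at $S$ are always pulled back by $f_\alpha$.

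\begin{lemma}\label{steer}
For every $\delta'>0$ there is a slide $\Phi_s$, $s\in[0,1]$, whose support misses $B_*(3)$, with the following properties.
\begin{enumerate}
\item For each end $v$ of the edge there is a continuous section $M\to X'_v$ under which the orbits of $\Phi$ are uniformly Lipschitz and have reduced speed at most $CLR$.
\item Let $K,x,y$ be as in Lemma \ref{roads}, with $x$ and $y$ avoiding $B_*(7)$. There is a Lipschitz path $\gamma(r)$ in $M$ such that
$$|\gamma-x|<\delta',\qquad|\Phi_1\gamma-y|<\delta',$$
and such that $\pi(\Phi_s\gamma(r))$ is near the image of $K(r,\cdot)$ for all $r,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{marked point} is a triple $(x,w,a)$, where $w\in W_e$ is near $\pi(x)$ and $a$ is valid at $x$. Labels are omitted on the middle and last edges. A marked point determines a point of $X'_v$ at each end. The short roads are paths of marked points of reduced speed at most $CLR$.

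Two marked points whose $M$-components are within $2\sigma$ are joined by a \emph{jump}, in three phases. First, with $x$ fixed, raise $a$ linearly to the coordinatewise maximum of $a$ and $a^\flat(x)$, and lower it to $a^\flat(x)$. Next move $x$ and $w$ along straight segments, with $a=a^\flat(x)$. Last, change the label to its final value as in the first phase. Jumps consist of marked points, depend continuously on their ends, and have reduced speed at most $CR$.

If two short roads $g,g'$ are $\sigma$-close, the jumps from $g(\theta)$ to $g'(\theta)$ fill a square. Consider the paths in this square that follow $g$, make one jump, and follow $g'$. Let the jump grow at $\theta=1$, move to $\theta=0$, and shrink there. Parametrized with constant speed in the square, these paths form a homotopy from $g$ to $g'$ with reduced speed at most $CLR$.

Let $\Sigma$ be the graph whose vertices are the short roads and whose edges are the $\sigma$-close pairs. We have obtained a continuous family of marked paths over $\Sigma$. Prolong each path at both ends by jumps to canonically marked points, with arbitrary offsets in $[-2\sigma,2\sigma]^n$. This gives a family over the polyhedron $Y=\Sigma\times[-2\sigma,2\sigma]^{2n}$. By Lemma \ref{roads}, each $(K,x,y)$ gives a path in $Y$ whose $r$-th marked path runs from $x(r)$ to $y(r)$ and stays near the image of $K(r,\cdot)$ under $\pi$. Here the passage from $g_i$ to $g_{i+1}$ is made in a very short interval of $r$.

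Restrict the family to the $1$-skeleton $\Sigma'$ of a very fine triangulation of $Y$. Paths in $Y$ are uniformly approximated by edge paths in $\Sigma'$. Let $H:\Sigma'\times[0,1]\to M$ be the $M$-component, and push it off $B_*(3)$, keeping the markings. This changes $\pi\circ H$ by at most $\delta$ and does not move the ends that we use.

We check that the labels stay valid. If $\beta$ is a cube, nothing moves, because its roads avoid $B'(5)$ and the whole family stays within $3\sigma$ of them. If $\beta$ is a needle, $B'(4)$ misses the roads in use. So only points that carry a flat label move, and they move by at most $\sigma/2$.

Perturb $H$ slightly to a PL embedding and apply Lemma \ref{ribbon}. Property (2) holds, with $\gamma$ the image of an edge path under $H(\cdot,0)$. For (1), pull back the markings by $\rho$. By compactness they remain valid on a small neighborhood of the image of $H$. Outside the support of $\Phi$, interpolate linearly to the canonical section.
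\end{proof}

\subsection{The new adjustable maps}
Fix $\beta$ with parent $\alpha$. In the chart of the outer box let $q_\beta=(\tau_0,\eta_0)$. Let $\psi$ be an increasing PL homeomorphism, equal to the identity outside $[-2\omega,\ell+\omega]$, with $\psi(\ell-\omega)=-\omega$ and $\psi(\ell)=\tau_0$. Let $\vartheta(\eta)$ be $2-|\eta|/\omega$, truncated to $[0,1]$. Define a biLipschitz homeomorphism $D$ by
$$D^{-1}(\tau,\eta)=\big((1-\vartheta(\eta))\tau+\vartheta(\eta)\psi(\tau),\ \eta\big).$$
It is the identity outside $B(2)$. It maps $B(1)$ onto the cube of radius $\omega$ around the front end $q_\alpha$.

We use three kinds of translations, each a composition of slides.
\begin{itemize}
\item $\Theta$ translates $\eta$ in the chart of the obstacle, by a vector of norm at most $10$ times its width.
\item $\Theta^0$ is the same for the outer box, multiplied by a function of $\tau$ with values in $[0,1]$. This function equals $1$ on $[-10\omega,\ell-3\omega]$ and $0$ on $[\ell-2\omega,\ell+2\omega]$.
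\item $E$ translates $M$ by a vector of norm at most $2\delta'$.
\end{itemize}
We take $\delta'$ so small that, in the charts of $\beta$, the maps $E$ move points by less than a tenth of the widths. We also require that their orbits have speed at most $\delta$ under $\pi$, $a^\flat$ and $\zeta\circ D^{-1}$. The adjustable maps of the three edges of $\beta$ are
$$\Theta\,E\,\Phi\,E,\qquad \Theta\,E\,\Phi\,E\,\Theta^0D,\qquad f_\alpha\,E\,\Phi\,E.$$
Each factor has its own parameters, and $\Phi$ is the slide of Lemma \ref{steer} for that edge.

Property (S3a) holds by Section \ref{labels}. For (S3b), let the last factor $\Theta$ of the middle edge translate by $-\eta_0$, and set all other parameters to $0$.

Let $\Omega'_\beta=\{x_T\in B'(1)\}$. Since the slides $\Phi$ avoid $B_*(3)$, for all values of the parameters we have on $\Omega'_\beta$
\begin{equation}\label{trap}
x_{\beta_1}\in B'(20)\subset B(1),\qquad x_{\beta_2}\text{ is within $20\omega$ of $q_\alpha$ in the chart.}
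\end{equation}
Thus $z_{\beta_2}$ is within $O(\eps)$ of $\pi(q_\alpha)$. This gives (S3c) once $\mu_{\beta_2}$ and the parameter intervals are small.

\subsection{Returns and contractions}
In this subsection we bound reduced speeds. All the paths are uniformly Lipschitz in the coordinates of the models. So the omitted terms can be made negligible by taking the weights $\mu_v$ and the parameter intervals small.

\emph{Property} (S1). For the return over the initial vertex of an edge, bring the parameters to $0$ one at a time, beginning with the slide that is applied last. At each step the point at the other end runs along an orbit of that slide. Before the step, move the coordinates in the fiber straight to a section suited to the slide. For $\Phi$ this is the section of Lemma \ref{steer}, and for the other slides it is the canonical section. Finish on the canonical section.

The orbits of $\Theta$, $\Theta^0$ and $E$ have reduced speed at most $CR$ under the canonical section. This follows from the choice of the widths and of $\delta'$. In particular, on the first edge the orbits of $\Theta$ have speed at most $C\sigma$ in $M$, so $a^\flat$ has speed at most $C$ along them.

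For the return over the terminal vertex, begin with the slide that is applied first. The only new point concerns the middle edge, where $x_{\beta_1}$ runs along the image of an orbit under $D^{-1}$. The non-trivial orbits of $\Phi$ miss the support of $D$. For the other slides use the section $z=\zeta(x)$. Suppose that an orbit of $\Theta$ or $\Theta^0$ meets $B(2)$. Then $\vartheta$ has speed at most $10$ along it, so $\tau\circ D^{-1}$ has speed at most $C$. As $\zeta=\Gamma(\tau)$ there, the reduced speed is at most $CLR$. All remaining orbits have negligible speed.

There are at most $C$ steps, so the returns have speed at most $CLR\le L^2R'$.

\emph{Property} (S3d). Contract $\Omega'_\beta$ in six phases.
\begin{enumerate}
\item Raise $a_\beta$ to $1$. From now on $h_\beta=2\varphi_\beta(x_T)$.
\item Apply the return of the last edge over $\beta_2$.
\item Move straight in the fibers until $z_T$ and $z_{\beta_1}$ are the components of $\pi(x_T)$, and $z_{\beta_2}$ and $z_S$ are those of $\pi(q_\alpha)$. At the same time bring $b$ to $0$ and the other coordinates of $a$ to those of $a^\flat(x_T)$.
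\item Keep all the $z_v$ fixed, and keep this form of the label. Bring the parameters of the first two edges to $0$, and move $x_T$ straight, in the chart, to the core of $B'$. By \eqref{trap}, every $z_v$ stays in its allowed range.
\item Bring the other coordinates of $a$ to $0$. Move $z_T$ and $z_{\beta_1}$ straight to the points of $\hat g$ and $\Gamma$ over $x_T$. For a cube, use the components of $\pi(q_\beta)$ instead.
\item If $\beta$ is a needle, move $x_T$ along it to $q_\beta$, with $z_T$ following $\hat g$ and $z_{\beta_1}$ following $\Gamma$.
\end{enumerate}
The end point does not depend on the starting point, and $h_\beta$ never decreases. In each phase the $\tQ'_{\beta_1}$- and $\tQ'_{\beta_2}$-speeds are at most $12LR'$. In phase (2) this is because $P'_S$ enters with weight at most $1/L$. In phase (6) it is the bound for the lift of $\hat g$. So the whole contraction has speed at most $100LR'$.

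\subsection{Lifting paths}
It remains to prove (S2). Consider a path of $P'_u$-speed at most $1$, with components $x(t)\in M$ and $z(t)\in Z_u$. Complete $z$ to a path $w$ in $W_e$ by taking the remaining coordinates from $\pi\circ x$. Then $w$ is Lipschitz, has $Q_u$-speed at most $1$, and is within $O(\eps_u)$ of $\pi\circ x$. We first construct a lift in the parameter $r$ of a strip.

\emph{Against the orientation.} Push $x$ off $B_*(7)$ to a path $\tilde x$. Lemma \ref{strips}(1) gives a strip from $w$ to a path $w'$. Prefix to its tracks the segments from $\pi\circ\tilde x$ to $w$, and reverse the tracks. Choose a long road $g$, among those assigned to this edge, with $\hat g$ within $\delta$ of $w'$. It avoids $B_*(7)$.

Lemma \ref{steer}(2), applied to $g(t(r))$ and $\tilde x(t(r))$, gives a path $\gamma$. On the middle edge, $D$ fixes the points of $g$, and we set the parameters of $\Theta^0$ to $0$. Let the first $E$ take $g$ to $\gamma$, and apply $\Phi_1$. Let the second $E$ take $\Phi_1\gamma$ to $\tilde x$, and let $\Theta$ take $\tilde x$ to $x$. The lift at the other end is the road $(g,\hat g)$, with its label if that end is $T$. Its reduced speed is at most $(1+6LR)L_e$.

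\emph{Along the orientation.} We define two paths $x'$ and $\tilde x$, and a slow strip starting at $\pi\circ\tilde x$.

On the last edge let $x'=\tilde x=x$. Use Lemma \ref{strips}(1), and prefix the segments from $\pi\circ\tilde x$ to $w$.

On the first edge let $x'=x$, and push $x$ off $B'(7)$ to get $\tilde x$. Use Lemma \ref{strips}(2), with the same prefix. Where $x'\ne\tilde x$, the point $x$ lies in the outer box, so $h_\alpha\circ w>0.75$ and the track is just the prefixed segment.

On the middle edge, push $D\circ x$ off $B(7)$ to get $\tilde x$. Let $x'$ be the image of $D\circ x$ under $\Theta^0$, with this displacement as parameter. Then $x'=\tilde x$, except when both are within $20\omega$ of the front end. Where $h_\alpha\circ w\le0.75$ we have $\tilde x=x$. Define $\bar w$ to be $w$ where $h_\alpha\circ w\le0.7$, to be $\pi\circ\tilde x$ where $h_\alpha\circ w\ge0.75$, and by linear interpolation in between. Then $h_\alpha\circ\bar w>0.6$ wherever $\bar w\ne w$, so Lemma \ref{big} applies to $\bar w$. Prefix the segments from $\pi\circ\tilde x$ to $\bar w$. Where $x'\ne\tilde x$ we have $\bar w=\pi\circ\tilde x\in U_\alpha$.

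In all three cases $\tilde x$ avoids $B_*(7)$. Moreover, on a neighborhood of the closure of $\{x'\ne\tilde x\}$, the tracks have diameter $O(\eps_T)$ and $\pi\circ x'$ is near $\pi\circ\tilde x$. Choose a Lipschitz function $\nu(r)\in[0,1]$ that vanishes on this closure and equals $1$ outside this neighborhood.

By fullness, choose a path $y(r)$, pushed off $B_*(7)$, with $\pi\circ y$ within $10\delta$ of the final side of the strip. Lemma \ref{steer}(2), applied to $\tilde x$ and $y$, gives $\gamma$. Let the first $E$ translate by $\gamma-\tilde x$, apply $\Phi_{\nu(r)}$, and set the later parameters to $0$.

Where $\nu>0$, the resulting point is $\Phi_\nu\gamma$. Where $\nu=0$, it is within $\delta'$ of $x'$. In either case its image under $\pi$ is within $O(\eps_T)$ of the final side. The end $v$ is not $T$, so we may take the $Z_v$-component of the final side as the coordinate $z$ of the lift. Since the strip is slow, the reduced speed with respect to $t$ is at most $(1+6LR)L_e$.

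\emph{Stability.} In both directions the lifts are Lipschitz in $r$, and the translations $E$ use at most half of their range. Hence a sufficiently small uniform change of the given path in $M$ can be absorbed by a factor $E$, without changing the lift at the other end. How small the change must be does not depend on the path. The same applies to a small change of the parametrization of a long road.

We may therefore replace $t(r)$ by $(t(r)+\varepsilon r)/(1+\varepsilon)$ with $\varepsilon$ tiny. The lift becomes a Lipschitz function of the time, of reduced speed at most $(1+8LR)L_e=L'_e$. Stability also shows that, for an equi-Lipschitz family of given paths, finitely many paths suffice at the other end, and the parameters are equi-Lipschitz.

\emph{Choice of the weights.} Lifts against the orientation end on finitely many roads, which do not depend on the weights. We take every $\mu_v$ so small that its term is negligible on these roads, on the connecting roads, on the canonical section over segments of length at most $\sigma$, and on the returns and contractions above.

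Fix $\mu_T$. Paths of $P'_T$-speed at most $1$ are then equi-Lipschitz, so finitely many lifts along the first edges suffice. Take the $\mu_{\beta_1}$ so small that their terms are negligible on these lifts as well. In the same way choose the $\mu_{\beta_2}$, and then $\mu_S$. All given paths, in both directions, are now equi-Lipschitz. Finally, shorten the parameter intervals so that all parameters have negligible speed. This proves (S2).

\subsection{Comparison of the distances}
Send a point $(x,z,a,b)\in X'_T$ to the $X_T$-component of $z$. This map does not increase lengths, and its value is within $\kappa$ of $\xi(x)$. This gives the lower bound in assertion (2).

For the upper bound, choose lattice points $\bar x,\bar y\in\sigma\Z^n$ within $\sigma$ of $x,y$. Then $d(\bar x,\bar y)\le d(x,y)+R$. Join $p$ and $q$ to the ends of the connecting road from $\bar x$ to $\bar y$, using segments in the fibers and along the canonical section. This costs at most $CR$. The road itself has length at most $d(\bar x,\bar y)+CLR(1+d(\bar x,\bar y))$. The proof of Proposition \ref{refine} is complete. \qed

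\section{Consequences of the refinement}

\subsection{The limit distance}
Start from Lemma \ref{first} and apply Proposition \ref{refine} repeatedly. We get systems at the scales $R_j=100^{-j}L^{-3}$. This is possible because $\prod_j(1+8LR_j)\le2$.

Since $P_T$ is a biLipschitz embedding, there is $c_j>0$ such that points of the $j$-th space $X_T$ over $x$ and $y$ are at distance at least $c_j|x-y|$. When refining the $j$-th system we take $N=N_{j+1}$ and
$$\kappa_j=\frac{2^{-j}}{100}\,\min_{i\le j}\min(c_i,R_i).$$
Let $\xi_j$ and $d_j$ be the resulting section and distance. Assertion (2) gives
$$d_j-2\kappa_j\le d_{j+1}\le d_j+CLR_j(1+d_j).$$
Hence all $d_j$ are at most $1$, and they converge uniformly to a continuous pseudodistance $d$ with
\begin{equation}\label{limit}
d_j-\tfrac1{10}2^{-j}\min(c_j,R_j)\le d\le d_j+CLR_j.
\end{equation}
In particular $d(x,y)\ge c_j(|x-y|-2^{-j})$ for every $j$. So $d$ is a distance, and by compactness it induces the usual topology. By assertion (1), $d_j$ has midpoints up to an error $2\kappa_j$. Therefore $d$ has midpoints and is geodesic.

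\subsection{Proof of Theorem \ref{main}}
\emph{Homogeneity.} Consider an edge of the $j$-th system, with ends $u,v$ in either order, and fix its parameters. Let $p,q\in X_u$, and let $p',q'\in X_v$ lie over the images of their $M$-components. Cut a path from $p$ to $q$ into pieces of length at most $1$, lift them by (S2), and connect the lifts by (S1). This gives
$$\dist(p',q')\le L_e\dist(p,q)+2L^2R_j\,(\dist(p,q)+3).$$

Given $x_0,y_0\in M$, assertion (3) provides indices $\alpha,\beta$ of the $j$-th system with $q_\alpha\to x_0$ and $q_\beta\to y_0$ as $j\to\infty$. Use the parameters from (S3b), and go from $T$ to $S$ along $\alpha$ and back along $\beta$. We obtain a homeomorphism $g_j$ of $M$ with $g_j(q_\alpha)=q_\beta$. Applying the last inequality six times, and then \eqref{limit}, we get
$$d(g_jx,g_jy)\le64L^{10}\,d(x,y)+o(1)$$
uniformly in $x,y$. The same holds for $g_j^{-1}$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a $64L^{10}$-biLipschitz map. This map is onto, being a uniform limit of surjections, and it sends $x_0$ to $y_0$.

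\emph{Local linear contractibility.} Given $x$ and $j$, choose $\alpha$ with $h_\alpha(\xi_j(x))\ge1$. By \eqref{limit}, $h_\alpha\circ\xi_j>0$ on the $d$-ball of radius $R_j/2$ around $x$. Extend $\xi_j$ on this ball to a map into $\Omega_\alpha$, by fixing the remaining coordinates. Apply the contraction of (S3d) and take its component $x_T$. The paths of the contraction have $P_T$-length at most $200L^2R_j$, and fibers have diameter at most $2L^2R_j$. So the ball contracts inside the concentric ball of radius $CL^2R_j$.

\emph{Separated points.} Let $j\ge1$ and $x\in M$. By assertion (4), the fiber over $x$ in the $j$-th system contains $N_j$ points at mutual distance at least $R_j$. By assertion (1), each is within $\kappa_j$ of a point $\xi_j(y)$. By \eqref{limit}, these points $y$ are at mutual $d$-distance at least $R_j/2$, and they lie in the ball of radius $3L^2R_j$ around $x$. Dividing $d$ by $3L^2R_0$ gives Theorem \ref{main}, with $\Lambda=64L^{10}$. \qed

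\subsection{Proof of Corollary \ref{cor}}
Take $N_j=j$ and write $r_j=100^{-j}$. By Theorem \ref{main}(3), no ball is doubling.

Fix $m$ with $100^m\ge10\Lambda$. Each closed ball of radius $2r_j$ contains $j$ closed balls of radius $2r_{j+m}$ at mutual distance at least $r_j/(2\Lambda)$. Iterating from the level $j$ produces a Cantor set. By the mass distribution principle, its Hausdorff dimension is at least $\log j/\log100^m$. Every non-empty open set contains such Cantor sets for all large $j$, so its dimension is infinite.

For $\R^n$, lift the length structure to the universal cover. The covering map is an isometry on balls of a fixed small radius, and lifts of $\Lambda$-biLipschitz homeomorphisms are $\Lambda$-biLipschitz. Together with the deck translations, these lifts send any point to any other. \qed

\end{document}
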